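\documentclass[11pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\kb}{\overline k}
\newcommand{\bP}{\mathbf P}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Mut}{\operatorname{Mut}}
\newcommand{\Pic}{\operatorname{Pic}}
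\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nm}{\operatorname{Nm}}

\title[Mutations and twists]{Mutations and twists in the symplectic Cremona group over a perfect field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07, 13F60, 14J26, 14G27}
\keywords{symplectic Cremona group, cluster mutations, folding, Sarkisov links, log Calabi--Yau surfaces}

\begin{document}

\begin{abstract}
Blanc proved that the birational transformations of the complex plane
preserving $dx\wedge dy/(xy)$ are generated by monomial maps and cluster
mutations. We prove that the same statement over a perfect field $k$, with
mutations performed along Galois orbits, holds if and only if $k$ is
algebraically closed. For every perfect field, we obtain a generating set by
adding twists along non-split fibrations and maps whose degree is bounded by an
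absolute constant. When $k$ is not algebraically closed, we construct an
infinite abelian quotient in which all monomial maps and mutations are trivial.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field with algebraic closure $\kb$, and let $\Bir(k)$ be the
group of $k$-automorphisms of $\KK=k(x,y)$. The symplectic Cremona group is
\[
\Symp(k)=\{\sigma\in\Bir(k)\mid\sigma(\omega)=\omega\},
\qquad \omega=\frac{dx}{x}\wedge\frac{dy}{y}.
\]
It contains the monomial maps
\[
(x,y)\longmapsto(c_1x^{m_{11}}y^{m_{12}},\ c_2x^{m_{21}}y^{m_{22}}),
\]
where $c_1,c_2\in k^\times$ and $(m_{ij})\in\GL_2(\Z)$ has determinant $1$ in $k$.
It also contains the mutations
\[
\mu_g\colon(x,y)\longmapsto(x,\,g(x)y)\qquad(g\in k(x)^\times).
\]
We write $\Mut(k)$ for the subgroup generated by these two families.
Up to monomial maps, $\mu_g$ is a cluster mutation when $g$ is linear
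(see \cite{GHK15}). When $g$ is irreducible, $\mu_g$ is the product of the
commuting cluster mutations at the roots of $g$. Thus the generators of
$\Mut(k)$ arise from those of $\Mut(\kb)$ by folding along Galois orbits.

Blanc \cite{Bla13} proved a conjecture of Usnich \cite{Usn06}, which in this
notation states that
\begin{equation}\label{eq:blanc}
\Symp(\C)=\Mut(\C).
\end{equation}
Corti and Kaloghiros \cite{CK16} placed the factorization of volume preserving
maps within the Sarkisov program. Hacking and Keating \cite{HK22} used
factorization into mutations to compare toric models of log Calabi--Yau surfaces
in their work on homological mirror symmetry. These results concern algebraically
closed fields. Loginov and Zhang \cite{LZh24} obtained non-generation results for
volume preserving maps over number fields in dimension at least three.
For cluster varieties, Zhou \cite{Zho20} used folding to construct seeds that are
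not related by mutations.

The full group $\Bir(k)$ is known to depend strongly on $k$.
Iskovskikh \cite{Isk96} classified the Sarkisov links over a perfect field.
Zimmermann \cite{Zim18} determined the abelianization of $\Bir(\R)$.
Lamy and Zimmermann \cite{LZ20} and Schneider \cite{Sch22} constructed quotients
of $\Bir(k)$ from the relations among links; see \cite{BLZ21} for higher
dimensions.

We determine the perfect fields over which the analogue of \eqref{eq:blanc}
holds. Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro-main}
\Symp(k)=\Mut(k)\quad\Longleftrightarrow\quad k=\kb .
\end{equation}
In particular, over $\Q$, $\R$, and every finite field, there are Galois invariant
products of mutations that are not products of folded mutations and monomial maps.

The simplest new elements are defined as follows. For $a\in k^\times$, set
$h=(x+a+y^2)/y$, so that $\KK=k(h,y)$. For $A,B\in k(h)$, not both zero, the map
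\begin{equation}\label{eq:intro-twist}
h\longmapsto h,\qquad y\longmapsto\frac{Ay+aB}{A+Bh-By}
\end{equation}
is symplectic. It preserves each fiber of $h$, just as $\mu_g$ preserves each
fiber of $x$. However, the two poles of $\omega$ on the generic fiber of $h$ are
conjugate, whereas those on the generic fiber of $x$ are rational. We call such a
map a twist (Section~\ref{subsec:charts}).

Theorem~\ref{thm:generators} gives the form of \eqref{eq:blanc} that is valid over
every perfect field. It states that $\Symp(k)$ is generated by $\Mut(k)$, the twists
along pencils of degree at most $N$, and the elements of degree at most $N$.
Here $N$ is an absolute constant, which we do not make explicit.
If $k$ has no extension of degree between $2$ and $8$, then $\Mut(k)$ and the maps
\eqref{eq:intro-twist} suffice. Over $\kb$, the maps \eqref{eq:intro-twist} are
products of mutations, and we recover \eqref{eq:blanc} in every characteristic.

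For the other implication in \eqref{eq:intro-main}, suppose that $[\kb:k]>2$.
Let $\mathcal D$ be the infinite set of degrees $d\ge8$ of finite extensions of
$k$. Theorem~\ref{thm:free-product} gives a surjection onto a free product,
\[
\Phi\colon\Symp(k)\longrightarrow
\Bigl(\bigoplus_{\mathcal D}\Z/2\Bigr)*\Bigl(\bigoplus_{\mathcal D}\Z/2\Bigr),
\]
which sends $\Mut(k)$ onto the first factor. We count links of large degree, as
in \cite{BLZ21,Sch22}, and use $\omega$ to divide them into two families.
The form $\omega$ is essential here, because the fibrations $x$ and $h$ are
conjugate in $\Bir(k)$. When $[\kb:k]=2$, we show that a version of Zimmermann's
homomorphism has infinite image on $\Symp(k)$ (Theorem~\ref{thm:real}).

Section~\ref{sec:prelim} fixes the notation for charts, links, and Calabi--Yau
models. Section~\ref{sec:twists} studies the maps \eqref{eq:intro-twist} and
attaches charts to fibrations. Section~\ref{sec:generators} proves
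Theorem~\ref{thm:generators}. Section~\ref{sec:homomorphisms} constructs the two
homomorphisms, and Section~\ref{sec:main} proves \eqref{eq:intro-main}.

\section{Charts and Sarkisov links}\label{sec:prelim}

A \emph{model} is a smooth projective surface $X$ over $k$ with an identification
$k(X)=\KK$. A model $W$ \emph{dominates} $X$ if the induced map
$W\dashrightarrow X$ is a morphism. The group $\Bir(k)$ acts on the set of models.
We write $\bP$ for the plane with coordinates $(1:x:y)$. Every model has a
$k$-point by the Lang--Nishimura lemma.

Divisors on different models are intersected on a model dominating both.
For nef classes $L_1,L_2,L_3$ with $L_2^2>0$, the Hodge index theorem gives
\begin{equation}\label{eq:hodge}
(L_1\cdot L_3)\,L_2^2\le2\,(L_1\cdot L_2)(L_2\cdot L_3).
\end{equation}

\subsection{Charts and fibrations}\label{subsec:charts}

A \emph{chart} is a pair $(s,t)$ with $\KK=k(s,t)$ and
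$\omega=ds\wedge dt/(st)$. The group $\Symp(k)$ acts simply transitively on charts.
For a subgroup $\Gamma\subset\Symp(k)$, the charts $\sigma(x,y)$ and $\sigma'(x,y)$
are \emph{$\Gamma$-equivalent} if $\sigma^{-1}\sigma'\in\Gamma$. This means that the
second chart is expressed in terms of the first by the formula of an element of
$\Gamma$. Thus $\Gamma=\Symp(k)$ if and only if all charts are $\Gamma$-equivalent.
For example, $(s,t)$, $(t,s^{-1})$, $(s,g(s)t)$, and $(g(t)s,t)$ are
$\Mut(k)$-equivalent.

A \emph{fibration} of $\KK$ is a subfield $F=k(h)$ such that $\KK$ is the function
field of a smooth conic $C_F$ over $F$. Its \emph{degree} is the degree of the
corresponding pencil of curves on $\bP$. Write $\omega=dh\wedge\eta$, where $\eta$
is a rational $1$-form on $C_F$. The poles of $\eta$ do not depend on the generator
$h$. We call $F$ \emph{split} if $\eta$ has a pole at an $F$-point, and
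\emph{non-split} otherwise. The group $\Symp(k)$ preserves both properties.
A \emph{twist along $F$} is an element of $\Symp(k)$ fixing a non-split fibration
$F$ pointwise.

\subsection{Links and their relations}

A \emph{rank $r$ fibration} $Y/B$ consists of a model $Y$ and a surjective
morphism with connected fibers to a point or a smooth curve $B$, such that $-K_Y$
is relatively ample and the relative Picard rank is $r$ (see \cite{LZ20}).
If $B$ is a point, then $Y$ is a del Pezzo surface.

If $B$ is a curve, then $B\simeq\PP^1$, and $Y/B$ is a conic bundle with $8-K_Y^2$
singular geometric fibers. Exactly $r-1$ closed points $b\in B$ have a reducible
fiber. Such a fiber has two components. Contracting either of them gives a rank
$r-1$ fibration and increases $K_Y^2$ by $\deg b$.

We say that $Y/B$ \emph{dominates} $Y'/B'$ if $Y\to B$ factors as
$Y\to Y'\to B'\to B$. A rank $2$ fibration dominates exactly two rank $1$
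fibrations and is called a \emph{link} between them. The \emph{degree} of a link
over a curve is the degree of the point under its reducible fiber.
Let $\mathcal G$ be the graph whose vertices are the rank $1$ fibrations and whose
edges are the links. The links dominated by a rank $3$ fibration form a cycle in
$\mathcal G$, called an \emph{elementary relation}.

\begin{theorem}[{\cite{Isk96}; \cite[Appendix]{Cor95}; \cite[Section~3]{LZ20}}]
\label{thm:sarkisov}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $X/B$ and $X'/B'$ be vertices of $\mathcal G$, and let $W$ dominate $X$ and
$X'$. The two vertices are joined by a path all of whose surfaces are dominated by
$W$. If they are conic bundles with the same fibration, the links can be taken over
$B$, at points over which $X\dashrightarrow X'$ is not an isomorphism.
\item Attaching a disc along each elementary relation makes $\mathcal G$ simply
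connected.
\end{enumerate}
\end{theorem}

The domination in (i) holds because the Sarkisov algorithm blows up only base
points of the map that remains to be factored.

\begin{proposition}[{\cite{Isk96}; see also \cite{LS24}}]\label{prop:classification}
A vertex of $\mathcal G$ is a plane, a Hirzebruch surface $\FF_n/\PP^1$, or one of
the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A del Pezzo surface of Picard rank $1$ and degree $8$, $6$, or $5$. The blow-up
of any $k$-point is a link. Its other end is a plane for degrees $8$ and $5$, and a
del Pezzo surface of Picard rank $1$ and degree $8$ for degree $6$.
\item A conic bundle with $K^2=5$ or $6$. It is a del Pezzo surface and contracts to
a plane or to a del Pezzo surface of Picard rank $1$ and degree $8$, respectively.
\end{enumerate}
\end{proposition}

A link with a Hirzebruch surface at one end is of one of three kinds. It joins two
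Hirzebruch surfaces with the same fibration, joins the two rulings of $\FF_0$, or
joins $\FF_1$ to a plane.

\subsection{Calabi--Yau models}

For a model $X$, set $D_X=-\operatorname{div}_X(\omega)$. We call $X$
\emph{Calabi--Yau} if $D_X\ge0$. A model dominated by a Calabi--Yau model is
Calabi--Yau. The blow-up of a closed point $p$ on a Calabi--Yau model $X$ is
Calabi--Yau if and only if $p\in D_X$.

\begin{lemma}[{cf.\ \cite{CK16,HK22}}]\label{lem:CY}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Any two Calabi--Yau models are dominated by a Calabi--Yau model.
\item If $X$ is Calabi--Yau, then $D_X$ is a cycle of rational curves or an
irreducible nodal curve, and its nodes are $k$-points. The normalization of each
component is $\PP^1_k$. It has a coordinate $z$ such that the residue of $\omega$ is
$dz/z$ and the branches at the nodes are $z=0,\infty$.
\end{enumerate}
\end{lemma}

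\begin{proof}
(i) Start with $W=\bP$. Let $E$ be a prime divisor on one of the two models whose
center on $W$ is a closed point $p$. If $p\notin D_W$, then $\omega$ is regular at $p$
and vanishes along $E$, which is impossible. Hence the blow-up of $p$ is
Calabi--Yau, and we replace $W$ by it. After finitely many steps, every prime divisor
of the two models is a divisor on $W$. Then $W$ dominates both.

(ii) Choose $W\to X$ as in (i). Blowing up a smooth point of the boundary replaces
the boundary by its strict transform. Blowing up a node adds a toric divisor.
Thus (ii) holds for $W$, with $z$ a monomial in $x,y$. Over $\kb$, the morphism
$W\to X$ is a sequence of contractions of $(-1)$-curves. Each of them has
intersection number $1$ with the boundary, so it is a component of the cycle or
meets the cycle transversally at one smooth point. Hence $D_X$ is a cycle or an
irreducible nodal curve. Its components and nodes are images of components and
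nodes of $D_W$.
\end{proof}

\section{Twists and adapted charts}\label{sec:twists}

\subsection{The groups \texorpdfstring{$T_a$}{Ta}}

Fix $a\in k^\times$ and set $h=(x+a+y^2)/y$. Then
\begin{equation}\label{eq:omega-h}
x=-(y^2-hy+a),\qquad \omega=\frac{dy\wedge dh}{y^2-hy+a}.
\end{equation}
Let $z$ satisfy $z^2-hz+a=0$. The extension $k(z)/k(h)$ is separable of degree $2$,
and we write $\Nm$ for its norm. By \eqref{eq:omega-h}, the fibration $k(h)$ is
non-split.

For $u=A+Bz\in k(z)^\times$ with $A,B\in k(h)$, let $\tau_u$ be the map
\eqref{eq:intro-twist}. Write $y'=\tau_u(y)$, $x'=\tau_u(x)$, and
$\Delta=A+Bh-By$. Then
\begin{equation}\label{eq:twist-identity}
u\,(y-z)=\Delta\,(y'-z),\qquad
\det\begin{pmatrix}A&aB\\-B&A+Bh\end{pmatrix}=\Nm(u).
\end{equation}
Taking norms gives $x'=\Nm(u)\,x/\Delta^2$. Since
$\partial y'/\partial y=\Nm(u)/\Delta^2$, the map $\tau_u$ is symplectic.
Equation~\eqref{eq:twist-identity} also gives $\tau_u\tau_v=\tau_{uv}$. We set
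\[
T_a=\{\tau_u\mid u\in k(z)^\times\},\qquad
\Gamma_0=\langle\,\Mut(k),\ T_a\ (a\in k^\times)\,\rangle.
\]
The group $T_a$ consists of all M\"obius transformations of $y$ over $k(h)$ that fix
$z$. Indeed, $y\mapsto(m_1y+m_2)/(m_3y+m_4)$ fixes $z$ if and only if
$m_2=-am_3$ and $m_4=m_1-hm_3$.

The following factorization is the rank one form of the mutation sequence for the
Baxter operator of the relativistic Toda chain; compare \cite{SS18}.

\begin{lemma}\label{lem:three-mutations}
For $\alpha\in k$, one has $\tau_{z-\alpha}\in\Mut(k)$. If $k=\kb$, then
$\Gamma_0=\Mut(k)$.
\end{lemma}

\begin{proof}
Take $A=-\alpha$ and $B=1$, and set $x_1=x/(a-\alpha y)$. Then
\[
\Delta=\frac{(a-\alpha y)(1+x_1)}{y},\qquad
y'=\frac{y}{1+x_1},\qquad
\Nm(z-\alpha)=\frac{(y-\alpha)(a-\alpha y)-\alpha x}{y}=\Delta\,(y'-\alpha).
\]
Hence $x'=x_1\,y'(y'-\alpha)$. Each step in
\[
(x,y),\quad(x_1,y),\quad(x_1,y'),\quad(x',y')
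\]
multiplies one coordinate by a function of the other, so
$\tau_{z-\alpha}\in\Mut(k)$. If $k=\kb$, then $k(z)^\times$ is generated by
$k^\times$ and the elements $z-\alpha$.
\end{proof}

\subsection{Adapted charts}

A chart $(s,t)$ is \emph{adapted} to a fibration $F$ if
\[
F=k(s)\qquad\text{or}\qquad
F=k\Bigl(\frac{s+a+t^2}{t}\Bigr)\ \text{ for some }a\in k^\times.
\]
The fibration is split in the first case and non-split in the second.

\begin{lemma}\label{lem:adapted}
Any two charts adapted to the same fibration are $\Gamma_0$-equivalent.
\end{lemma}

\begin{proof}
Let $(s,t)$ and $(s',t')$ be adapted to $F$.

Suppose that $F$ is split. The forms $dt/t$ and $dt'/t'$ have the same poles on
$C_F$, so $t'=g(s)t^{\pm1}$. After inverting both $s'$ and $t'$ if necessary, we have
$t'=g(s)t$. Then $ds'/s'=ds/s$ and $k(s')=k(s)$. Hence $s'=cs$ with $c\in k^\times$,
or the characteristic is $2$ and $s'=c/s$. The charts are $\Mut(k)$-equivalent.

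Suppose that $F$ is non-split, and write
$h=(s+a+t^2)/t$ and $h'=(s'+a'+t'^2)/t'$. The divisors $s=0$ and $s'=0$ both
define the unique closed point of $C_F$ at which $\eta$ has a pole. Let $z,z'$ be the
values of $t,t'$ at this point. Comparing residues of $\omega$ gives $k(z)=k(z')$ and
$dz/z=dz'/z'$. Hence $z'=cz$, or the characteristic is $2$ and $z'=c/z$.
In the latter case, replace $(s',t')$ by $(a's'/t'^2,\,a'/t')$, which does not change
$h'$. We may therefore assume $z'=cz$. After replacing $(s',t',a')$ by
$(s'/c^2,t'/c,a'/c^2)$, we have $z'=z$.

The elements $h=z+a/z$ and $h'=z+a'/z$ generate the same subfield of $k(z)$.
Thus $a=a'$ and $h=h'$. It follows that $t'$ is obtained from $t$ by a M\"obius
transformation over $k(h)$ fixing $z$, and the charts are $T_a$-equivalent.
\end{proof}

If $F$ has an adapted chart, we write $c(F)$ for its $\Gamma_0$-equivalence class.
For a chart $\xi=(s,t)$, let $H_\xi$ be the class of a line on the plane with
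coordinates $(1:s:t)$. For a del Pezzo model $X$, set
$\deg_X\xi=-K_X\cdot H_\xi$.

\begin{proposition}\label{prop:rulings}
Let $X$ be a Calabi--Yau model.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $X\simeq\PP^1\times\PP^1$, then its two rulings $F,F'$ have adapted charts,
and $c(F)=c(F')$.
\item If $X\simeq\PP^2$, then the pencils of lines through the $k$-points of $D_X$ have
adapted charts, all in one class $c(X)$. This class contains a chart $\xi$ with
$\deg_X\xi$ bounded by an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) First assume that $D_X$ contains a fiber of one ruling. Choose coordinates $h,t$
on the two factors so that this fiber is $h=\infty$. Then
\[
\omega=\frac{dt\wedge dh}{P(t)-hR(t)},\qquad \deg P,\ \deg R\le2,\quad R\ne0.
\]
The residue along $h=\infty$ is $\pm dt/R$. By Lemma~\ref{lem:CY}(ii), a M\"obius
change of $t$ gives $R=t$. A translation of $h$ then gives $P=a+bt^2$. Put
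\begin{equation}\label{eq:ruling-chart}
s=ht-a-bt^2.
\end{equation}
Then $(s,t)$ is a chart, and $(t,s^{-1})$ is adapted to $k(t)$. A chart adapted to
$k(h)$ is given by
\[
\begin{cases}
(s/b,\ t)&\text{if }ab\ne0,\\
(h,\ s),\quad h=(s+a)/t&\text{if }b=0,\\
(h,\ t^2/s),\quad h=t(s/t^2+b)&\text{if }a=0.
\end{cases}
\]
All these charts are $\Mut(k)$-equivalent to $(s,t)$.

In general, blow up a node of $D_X$ and contract the two fibers through it.
We obtain a Calabi--Yau plane $X'$. The exceptional curve becomes a line
$\ell\subset D_{X'}$, and the two rulings become the pencils through two distinct
$k$-points of $\ell$. Let $o\in\ell$ be a node of $D_{X'}$. For a $k$-point $p\ne o$
of $\ell$, blow up $p$ and $o$ and contract $\ell$. This gives a Calabi--Yau model
$\PP^1\times\PP^1$ whose rulings are the pencils through $p$ and $o$. Its boundary
contains the exceptional curve over $o$, which is a fiber. By the first case, the
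pencils through $p$ and $o$ have the same class. This proves (i).

(ii) By Lemma~\ref{lem:CY}(ii), $D_X$ has at least two $k$-points. Given two of them,
blow them up, contract the line joining them, and apply (i). The chart
\eqref{eq:ruling-chart} is defined on a model obtained from $X$ by at most three
transformations between a plane and a quadric, each a projection from a point or
its inverse. Hence its degree is bounded.
\end{proof}

If $X$ is the plane with coordinates $(1:s:t)$ for a chart $(s,t)$, then $k(s)$ is
the pencil through a node of $D_X$. Therefore
\begin{equation}\label{eq:plane-class}
\sigma(x,y)\in c(\sigma\bP)\qquad(\sigma\in\Symp(k)).
\end{equation}

\section{Generators of \texorpdfstring{$\Symp(k)$}{Symp(k)}}\label{sec:generators}

We call a link \emph{large} if it is over a curve and has degree at least $8$.
All other links are \emph{small}.

\subsection{Large links}

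\begin{lemma}\label{lem:large}
Let $Y/B$ be a large link between $X/B$ and $X'/B$, where $Y$ is Calabi--Yau and
$K_X^2\in\{5,6\}$. Then $F=k(B)$ is non-split, and there is a twist $\tau$ along $F$
such that $\tau X/B$ and $X'/B$ are joined by small Calabi--Yau links over $B$.
\end{lemma}

\begin{proof}
The conic bundle $X/B$ has a singular geometric fiber and no reducible closed fiber.
A section would distinguish one geometric component of that fiber, so there is no
section. Hence $D_X$ has one horizontal component $Z$, of degree $2$ over $B$, and $F$
is non-split.

Let $z$ be the coordinate on $Z$ from Lemma~\ref{lem:CY}(ii). The rest of $D_X$ is
connected and vertical, or $Z$ is nodal. In both cases, $z=0$ and $z=\infty$ lie over
the same point of $B$. Thus $k(z)/F$ is separable, with involution
$u(z)\mapsto\overline u(z)=u(a/z)$ for some $a\in k^\times$.

Over $k(z)$, choose a coordinate $w$ on $C_F$ for which the two poles of $\eta$ are
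$w=0,\infty$. The Galois involution exchanges these poles. Hence, for
$u\in k(z)^\times$, the automorphism $w\mapsto(u/\overline u)\,w$ descends to $F$.
It preserves $dw/w$ and therefore defines a twist $\tau(u)$ along $F$.

Let $p\in X$ be the center of $Y\to X$, and let $b\in B$ be its image.
Then $p\in D_X$ and $k(p)=k(b)$. The vertical components and nodes of $D_X$ lie over
$k$-points. The branch points of $Z\to B$ have degree at most $2$, and the singular
fibers of $X/B$ lie over points of degree at most $3$. Consequently, over the strict
henselization at any point of degree at least $8$, the pair $(X,D_X)$ is
$(\PP^1,\{0,\infty\})$. In particular, $p$ is one of two distinct closed points of $Z$
over $b$.

Take $u$ to be the minimal polynomial of $p$ in the coordinate $z$. In the local
description above, $u/\overline u$ has valuation $\pm1$ at $b$ and is a unit at every
other point of degree at least $8$. The link $Y$ multiplies the fiber coordinate at
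$b$ by a uniformizer or its inverse. Thus, for one of $\tau=\tau(u)^{\pm1}$, the
models $\tau X$ and $X'$ agree over all points of degree at least $8$. Both models
are Calabi--Yau. Lemma~\ref{lem:CY}(i) and Theorem~\ref{thm:sarkisov}(i) give the
required path.
\end{proof}

\subsection{The generation theorem}

\begin{theorem}\label{thm:generators}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $k$ has no extension of degree $d$ with $2\le d\le8$, then
$\Symp(k)=\Gamma_0$.
\item There is an absolute constant $N$ such that, for every perfect field $k$, the
group $\Symp(k)$ is generated by $\Mut(k)$, the twists along fibrations of degree at
most $N$, and its elements of degree at most $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma\in\Symp(k)$. By Lemma~\ref{lem:CY}(i) and Theorem~\ref{thm:sarkisov}(i),
there is a path from $\bP$ to $\sigma\bP$ all of whose surfaces are Calabi--Yau.

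The fibration $F$ of a Hirzebruch surface $X$ on this path first appears as a pencil
of lines through a boundary point of a plane, or as a ruling of $\FF_0$.
Hence $c(F)$ is defined by Proposition~\ref{prop:rulings}, and we assign this class
to the vertex $X/\PP^1$. The same proposition shows that the classes at the two ends
of a link agree whenever one end is a Hirzebruch surface.

(i) A link starting at a plane is a del Pezzo surface obtained by blowing up one
closed point. That point has degree at most $8$, and hence degree $1$. The path
therefore contains only planes and Hirzebruch surfaces. Thus $c(\bP)=c(\sigma\bP)$,
and \eqref{eq:plane-class} gives $\sigma\in\Gamma_0$.

(ii) The vertices other than Hirzebruch surfaces are del Pezzo surfaces by
Proposition~\ref{prop:classification}. Let $Y$ be a small link between two of them,
$X$ and $X'$. On $Y$, write
\[
-K_X=-K_Y+E,\qquad -K_{X'}=-K_Y+E'.
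\]
Over $\kb$, each of $E,E'$ is a sum of at most eight $(-1)$-curves. Two such curves
have intersection number at most $3$, since $Y$ is a del Pezzo surface or both curves
lie in fibers of a conic bundle. Hence $K_X\cdot K_{X'}\le N_1$ for an absolute
constant $N_1\ge9$.

Every Calabi--Yau vertex $X$ other than a Hirzebruch surface is joined to a
Calabi--Yau plane by at most two small links. To see this, apply
Proposition~\ref{prop:classification} and take a node of the boundary as the $k$-point
to be blown up. By Proposition~\ref{prop:rulings}(ii) and \eqref{eq:hodge}, there is an
absolute constant $N_0$ such that $X$ has a chart $\xi$ with $\deg_X\xi\le N_0$.
When $X$ is a plane, we can take $\xi\in c(X)$.

Set $N=4N_0^2N_1$, and let $\Gamma$ be the subgroup generated by the elements listed
in (ii). It contains $\Gamma_0$, because $T_a$ consists of twists along a pencil of
conics. Suppose that $X=X'$ or that $X,X'$ are joined by a small link. If
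$\deg_X\xi\le N_0$ and $\deg_{X'}\xi'\le N_0$, then two applications of
\eqref{eq:hodge} give
\[
H_\xi\cdot H_{\xi'}\le N.
\]
Thus $\xi$ and $\xi'$ are $\Gamma$-equivalent. We have now assigned a
$\Gamma$-equivalence class of charts to every vertex of the path. The class is
unchanged along small links and along links involving a Hirzebruch surface.

Any remaining link is as in Lemma~\ref{lem:large}. In the notation of that lemma,
$X'$ and $\tau X$ have the same class. Choose $\xi=\rho(x,y)$ with
$\deg_X\xi\le N_0$. Then $\deg_{\tau X}(\tau\xi)\le N_0$. If $f$ is the class of a fiber
of $X/B$, then $-K_X\cdot f=2$ and \eqref{eq:hodge} gives $f\cdot H_\xi\le N_0$.
Hence $\rho^{-1}\tau\rho$ is a twist along a fibration of degree at most $N$.
The charts $\xi$ and $\tau\xi$ are therefore $\Gamma$-equivalent, so $X$ and $X'$ have
the same class. By \eqref{eq:plane-class}, we obtain $\sigma\in\Gamma$.
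\end{proof}

\section{Homomorphisms from \texorpdfstring{$\Symp(k)$}{Symp(k)}}
\label{sec:homomorphisms}

\subsection{Weights on links}

We use the method of \cite{LZ20,BLZ21,Sch22}. Let $G$ be a group. A \emph{weight}
assigns to each link an element of $G$ of order at most $2$, is invariant under
$\Symp(k)$, and has trivial product around every elementary relation.
By Theorem~\ref{thm:sarkisov}, the product of the weights along a path from $\bP$ to
$\sigma\bP$ depends only on $\sigma$. A path to $\sigma\sigma'\bP$ is obtained by
following a path to $\sigma\bP$ and then the $\sigma$-translate of a path to
$\sigma'\bP$. Hence a weight defines a homomorphism $\Symp(k)\to G$.

Let $\mathcal S\subset\Bir(k)$ consist of the elements $\sigma$ such that $\bP$ and
$\sigma\bP$ are joined by links $Y$ with $K_Y^2\ge7$. This is a subgroup.

\begin{lemma}\label{lem:paths}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
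\item The group $\mathcal S$ contains $\PGL_3(k)$, the monomial action of $\GL_2(\Z)$,
and the M\"obius action of $\GL_2(k[x])$ on $y$.
\item Let $g\in k[x]$ be irreducible of degree $d$. There is a path from $\bP$ to
$\mu_g\bP$ with one link of degree $d$ over $k(x)$, for which $K_Y^2=8-d$, and with
$K_Y^2\ge7$ for all other links.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\PP^1\times\PP^1$ have coordinates $x,y$. It is joined to $\bP$ through $\FF_1$
by links with $K_Y^2\ge7$.

(i) The group $\PGL_3(k)$ fixes $\bP$, and $(x,y)\mapsto(x,y^{-1})$ fixes $X$.
The latter map and the permutations of the homogeneous coordinates generate
$\GL_2(\Z)$. The map $(x,y)\mapsto(x,y+cx^n)$ is a monomial conjugate of a
translation. Since $\GL_2(k[x])$ is generated by elementary and constant diagonal
matrices, (i) follows.

(ii) The model $\mu_gX$ is obtained from $X$ by one elementary transformation over
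$g=0$ and $d$ elementary transformations over $x=\infty$.
\end{proof}

By the Artin--Schreier theorem, a perfect field that is not algebraically closed is
real closed or has finite extensions of unbounded degree. We treat the two cases
separately.

\subsection{Fields with \texorpdfstring{$[\kb:k]>2$}{large absolute Galois group}}

Assume that $[\kb:k]>2$. The set $\mathcal D$ of degrees $d\ge8$ of finite extensions
of $k$ is infinite.

\begin{lemma}\label{lem:alpha}
Every extension $L/k$ of degree $d\ge8$ contains an element $\alpha\ne0$ with
$L=k(\alpha+\alpha^{-1})$.
\end{lemma}

\begin{proof}
The requirement is that the $d$ conjugates of $\alpha+\alpha^{-1}$ be distinct. This
defines a nonempty Zariski open subset of $L\otimes_k\kb\simeq\kb^{\,d}$, which meets
$L$ when $k$ is infinite. If $k$ has $q$ elements, the proper subfields of $L$
containing $k$ have fewer than $2q^{d/2}$ elements in total. Each element equals
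$\alpha+\alpha^{-1}$ for at most two values of $\alpha$, and $4q^{d/2}<q^d-1$.
\end{proof}

Let $\mathsf M$ and $\mathsf T$ be the vector spaces over $\Z/2$ with bases
$(\mathsf m_d)_{d\in\mathcal D}$ and $(\mathsf t_d)_{d\in\mathcal D}$.

\begin{theorem}\label{thm:free-product}
There is a surjective homomorphism
$\Phi\colon\Symp(k)\to\mathsf M*\mathsf T$ such that $\Phi(\Mut(k))=\mathsf M$.
\end{theorem}

\begin{proof}
Give a large link $Y/B$ of degree $d$ the weight $\mathsf m_d$ if $k(B)$ is split, and
$\mathsf t_d$ otherwise. Give every small link the trivial weight. This assignment is
invariant under $\Symp(k)$. We check the elementary relation of a rank $3$ fibration
$W$.

Suppose that $W$ is over a point. A link $Y$ over a curve has Picard rank $3$. If it is
dominated by $W$, then $Y=W$ is a del Pezzo surface. For an end $X$ of this link, its
degree is $K_X^2-K_Y^2\le8-1$. Thus all weights in the relation are trivial.

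Suppose that $W$ is over a curve $B$, with reducible fibers over $b_1$ and $b_2$.
The relation is a square of links over $B$, of degrees
$\deg b_1,\deg b_2,\deg b_1,\deg b_2$. Their weights all lie in $\mathsf M$ or all lie
in $\mathsf T$, so their product is trivial.

Let $\Phi$ be the resulting homomorphism. By Lemma~\ref{lem:paths}, it is trivial on
monomial maps. For $g$ irreducible of degree $d$, it sends $\mu_g$ to $\mathsf m_d$ if
$d\ge8$ and to the identity otherwise. Hence $\Phi(\Mut(k))=\mathsf M$.

Fix $d\in\mathcal D$ and choose $\alpha$ as in Lemma~\ref{lem:alpha}. Let $g$ be its
minimal polynomial, with roots $\alpha_1,\dots,\alpha_d$. We use the group $T_1$, so
$h=(x+1+y^2)/y$. Write $g(z)=A+Bz$ with $A,B\in k[h]$. The determinant in
\eqref{eq:twist-identity} is
\[
R(h)=g(z)g(z^{-1})=\prod_{i=1}^d(1+\alpha_i^2-\alpha_ih),
\]
which is irreducible of degree $d$ by the choice of $\alpha$.

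Define $\theta\in\Bir(k)$ by $\theta(x)=h$ and $\theta(y)=y$. By
Lemma~\ref{lem:paths}(i), we have $\theta\in\mathcal S$. The Smith normal form over
$k[x]$ gives
\[
\tau_{g(z)}=\theta\,\gamma_1\,\mu_R\,\gamma_2\,\theta^{-1},
\]
where $\gamma_1,\gamma_2$ fix $x$ and act on $y$ by matrices in $\GL_2(k[x])$.
By Lemma~\ref{lem:paths}, there is a path from $\bP$ to $\tau_{g(z)}\bP$ with exactly
one large link. Its degree is $d$, and its fibration is
$\theta\gamma_1(k(x))=k(h)$, which is non-split. Therefore
\begin{equation}\label{eq:twist-weight}
\Phi(\tau_{g(z)})=\mathsf t_d,
\end{equation}
and $\Phi$ is surjective.
\end{proof}

The twists in Theorem~\ref{thm:generators}(ii) cannot be replaced by increasing $N$.

\begin{corollary}\label{cor:bounded}
For every $n$, the normal subgroup of $\Symp(k)$ generated by $\Mut(k)$ and all
elements of degree at most $n$ has infinite index.
\end{corollary}

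\begin{proof}
A map $\sigma$ of degree at most $n$ has at most $n^2-1$ base points over $\kb$.
Its minimal resolution therefore has geometric Picard rank at most $n^2$. A link of
degree $d$ has geometric Picard rank at least $d+2$. By
Theorem~\ref{thm:sarkisov}(i), $\Phi(\sigma)$ involves only generators with $d\le n^2$.
The subgroup in question thus lies in the kernel of the surjection onto
$\bigoplus_{d\in\mathcal D,\,d>n^2}(\Z/2)\,\mathsf t_d$ induced by $\Phi$.
\end{proof}

\subsection{Real closed fields}

For $k=\R$, the homomorphism below is a version of Zimmermann's \cite{Zim18}, and the
maps in the proof are standard quintic transformations (see \cite{BM14}).
We give a direct construction over any real closed field and show that the quintic
transformations needed can be chosen symplectic.

\begin{theorem}\label{thm:real}
Let $k$ be real closed. There is a homomorphism
$\Psi\colon\Symp(k)\to\bigoplus_{j\in\kb}(\Z/2)\,\mathsf e_j$ that is trivial on
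$\Mut(k)$ and has infinite image.
\end{theorem}

\begin{proof}
Call a link $Y/B$ over a curve \emph{special} if it has degree $2$ and $K_Y^2=4$.
It then has four singular geometric fibers. Give it the weight $\mathsf e_j$, where $j$
is the $j$-invariant of the double cover of $B_{\kb}$ branched at the corresponding
four points. Give all other links the trivial weight. This assignment is invariant
under $\Bir(k)$.

In an elementary relation over a curve, opposite sides of the square have the same
degree and are singular over the same points. They therefore have the same weight.

If an elementary relation over a point contains a special link, its rank $3$
fibration is a del Pezzo surface $Y$ of degree $4$ and Picard rank $3$. The links over
curves in this relation correspond to the classes $f\in\Pic(Y)$ with $f^2=0$ and
$-K_Y\cdot f=2$. These classes occur in pairs $f$ and $f'=-K_Y-f$, with
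$f\cdot f'=2$. We show that $f$ and $f'$ have the same weight.

Let $E,E'$ be the components of the reducible fiber for $f$. The lattice
\[
\{K_Y,f\}^\perp=\{K_Y,f'\}^\perp\subset\Pic(Y)
\]
has rank $1$. It contains $E-f$, of square $-2$, if the link has degree $2$.
It contains $E-E'$, of square $-4$, if the link has degree $1$. These two cases exclude
each other, so the links for $f$ and $f'$ have the same degree.
Since $f+f'=-K_Y$ is ample, the two conic bundles define a finite double cover
$Y\to\PP^1\times\PP^1$, branched along a smooth curve $C$ of bidegree $(2,2)$.
The singular fibers for $f$ and $f'$ lie over the branch points of the two projections
of $C$. Both $j$-invariants equal $j(C)$.

We obtain a homomorphism $\Psi$. Irreducible polynomials over $k$ have degree at most
$2$, so Lemma~\ref{lem:paths} shows that $\Psi$ is trivial on $\Mut(k)$.

It remains to construct elements with distinct nonzero images. Choose a pair
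$p_1,p_2$ of conjugate non-rational points on one line of $D_{\bP}$, and such a pair
$p_3,p_4$ on a second line. Write $\ell_{ij}$ for the line through $p_i,p_j$ and for its
strict transforms. The conics $\ell_{13}+\ell_{24}$ and $\ell_{14}+\ell_{23}$ are
defined over $k$. Choose a parameter $v\in\KK$ for the pencil of conics through
$p_1,\dots,p_4$ so that these two conics are $v=0,\infty$.

Let $v_0\in\kb\setminus k$. The function $v$ is nonconstant on the third line of
$D_{\bP}$, so that line has a point $p_5$ with $v(p_5)=v_0$. Let $p_6$ be its conjugate.
Since $v(p_6)=\overline{v}_0\ne v_0$, the six points do not lie on a conic.
No three are collinear. Otherwise the line containing them, together with its conjugate
or with the line through the remaining pair, would be a conic through all six.
The blow-up $S$ of these points is thus a smooth cubic surface, and it is Calabi--Yau
with
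\[
D_S=\ell_{12}+\ell_{34}+\ell_{56}.
\]

Let $E_i$ be the exceptional curve over $p_i$, and let $C_i$ be the strict transform of
the conic through the five points other than $p_i$. Contracting $C_1,\dots,C_6$ gives a
Calabi--Yau plane whose boundary is a triangle of $k$-lines. In coordinates $s,t$ for
this triangle, $\omega$ is a constant multiple of $ds\wedge dt/(st)$. The constant is
$\pm1$ by Lemma~\ref{lem:CY}(ii). After exchanging $s$ and $t$ if necessary, this plane
is $\sigma\bP$ for some $\sigma\in\Symp(k)$.

Let $Y$ be obtained from $S$ by contracting $\ell_{12}$. The function $v$ makes $Y$ a
conic bundle with $K_Y^2=4$ and singular fibers over $0,\infty,v_0,\overline v_0$.
The last two fibers are $E_5+C_6$ and $E_6+C_5$. Thus $Y/\PP^1$ is a special link.
Its ends $X/\PP^1$ and $X'/\PP^1$ are obtained by contracting $E_5+E_6$ and
$C_5+C_6$, respectively.

Contracting $E_3+E_4$ on the del Pezzo surface $X$ gives a quadric. This quadric is
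linked to $\bP$ by the blow-up of $p_1,p_2$. Hence $X/\PP^1$ is joined to $\bP$ by two
links over a point. If $H$ and $H'=5H-2\sum_iE_i$ are the line classes of $\bP$ and
$\sigma\bP$, then
\[
2H-E_1-\dots-E_4=2H'-C_1-\dots-C_4,\qquad \ell_{12}=H'-C_1-C_2.
\]
The same argument therefore joins $X'/\PP^1$ to $\sigma\bP$ by two links over a point.
It follows that $\Psi(\sigma)=\mathsf e_j$, where $j$ is determined by the cross-ratio
$v_0/\overline v_0$. This cross-ratio takes infinitely many values as $v_0$ varies,
and so does $j$.
\end{proof}

\section{The fields over which mutations generate}\label{sec:main}

\begin{theorem}\label{thm:main}
For a perfect field $k$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The field $k$ is algebraically closed.
\item One has $\Symp(k)=\Mut(k)$.
\item The group $\Symp(k)$ is normally generated by $\Mut(k)$ and finitely many further
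elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:generators}(i) and Lemma~\ref{lem:three-mutations} show that (i)
implies (ii). Clearly (ii) implies (iii). Suppose that $k\ne\kb$.
By Theorem~\ref{thm:free-product} or Theorem~\ref{thm:real}, there is a surjection
from $\Symp(k)$ onto an infinite vector space over $\Z/2$ that is trivial on $\Mut(k)$.
Such a vector space is not finitely generated, so (iii) fails.
\end{proof}

Applying Theorem~\ref{thm:main} to $k$ and $\kb$ gives the following statement on
folding.

\begin{corollary}
The subgroup of $\Mut(\kb)$ fixed by $\operatorname{Gal}(\kb/k)$ is $\Symp(k)$.
If $k\ne\kb$, it contains $\Mut(k)$ with infinite index.
\end{corollary}

\begin{example}
Let $k=\Q$, $a=1$, and $g(z)=z^8-2$. If $\alpha$ is a root of $g$, then $\alpha^{-1}$ is
not a root of $g$, so $\Q(\alpha+\alpha^{-1})=\Q(\alpha)$. By
Lemma~\ref{lem:three-mutations},
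\[
\tau_{z^8-2}=\prod_{g(\alpha)=0}\tau_{z-\alpha}
\]
is a composition of $24$ maps over $\overline\Q$, each multiplying one coordinate by a
function of the other. On the other hand, \eqref{eq:twist-weight} gives
$\Phi(\tau_{z^8-2})=\mathsf t_8$. Hence $\tau_{z^8-2}$ belongs to $\Symp(\Q)$ and lies
outside the normal subgroup generated by $\Mut(\Q)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bla13}
J.~Blanc, \emph{Symplectic birational transformations of the plane},
Osaka J. Math. \textbf{50} (2013), 573--590.

\bibitem{BLZ21}
J.~Blanc, S.~Lamy, and S.~Zimmermann, \emph{Quotients of higher-dimensional Cremona
groups}, Acta Math. \textbf{226} (2021), 211--318.

\bibitem{BM14}
J.~Blanc and F.~Mangolte, \emph{Cremona groups of real surfaces}, Automorphisms in
birational and affine geometry, Springer Proc. Math. Stat., vol.~79, Springer, 2014,
pp.~35--58.

\bibitem{Cor95}
A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov},
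J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem{CK16}
A.~Corti and A.-S. Kaloghiros, \emph{The Sarkisov program for Mori fibred Calabi--Yau
pairs}, Algebr. Geom. \textbf{3} (2016), 370--384.

\bibitem{GHK15}
M.~Gross, P.~Hacking, and S.~Keel, \emph{Birational geometry of cluster algebras},
Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem{HK22}
P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for log Calabi--Yau
surfaces}, with an appendix by W.~Lutz, Geom. Topol. \textbf{26} (2022), 3747--3833.

\bibitem{Isk96}
V.~A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the
viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

\bibitem{LS24}
S.~Lamy and J.~Schneider, \emph{Generating the plane Cremona groups by involutions},
Algebr. Geom. \textbf{11} (2024), 111--162.

\bibitem{LZ20}
S.~Lamy and S.~Zimmermann, \emph{Signature morphisms from the Cremona group over a
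non-closed field}, J. Eur. Math. Soc. \textbf{22} (2020), 3133--3173.

\bibitem{LZh24}
K.~Loginov and Z.~Zhang, \emph{Birational invariants of volume preserving maps},
preprint, 2024.

\bibitem{Sch22}
J.~Schneider, \emph{Relations in the Cremona group over a perfect field},
Ann. Inst. Fourier (Grenoble) \textbf{72} (2022), 1--42.

\bibitem{SS18}
G.~Schrader and A.~Shapiro, \emph{On $b$-Whittaker functions}, 2018, arXiv:1806.00747.

\bibitem{Usn06}
A.~Usnich, \emph{Symplectic automorphisms of $\C\PP^2$ and the Thompson group $T$},
2006, arXiv:math/0611604.

\bibitem{Zho20}
Y.~Zhou, \emph{Cluster structures and subfans in scattering diagrams},
SIGMA \textbf{16} (2020), Paper No.~013.

\bibitem{Zim18}
S.~Zimmermann, \emph{The Abelianization of the real Cremona group},
Duke Math. J. \textbf{167} (2018), 211--267.

\end{thebibliography}
\end{document}
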